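# THE CRITICAL LINE OF NONCOLLINEAR MAGNETS NEAR TWO DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

I determine where the chiral fixed point of $O(N)\times O(2)$ magnets exists in the neighborhood of $N=2$, $D=2$. The order parameter is split into a fluctuating plane and an XY phase, and the renormalization group is expanded in both $N-2$ and $\epsilon=D-2$. The fixed point of the nonlinear sigma model exists only for $\epsilon\lesssim (N-2)^3/8$. I sum the leading and subleading poles of its exponents at $N=2$ to all orders in $\epsilon$. When vortices are included through the usual continuation of Kosterlitz's equations to $D>2$, it is continued by a fixed point with $\eta\approx1/4$. This one annihilates with a multicritical point at $N_c(D)=2+4\epsilon^{1/2}-5\epsilon+O(\epsilon^{3/2})$. Below this line there is no weakly coupled fixed point at which spin order and chiral order disappear together.

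&nbsp;

In helimagnets and stacked triangular antiferromagnets the ordered moments span a plane in spin space. The order parameter is a pair of orthogonal $N$-component vectors, and their exterior product is the chirality. A generic continuous transition at which spin and chirality order together requires a stable "chiral" fixed point. Its domain of existence in the $(N,D)$ plane has been debated for decades [1].

Near $D=4$ this fixed point exists above a line $N_c(D)$ that starts at $N=21.8$ [2]. Jolicœur [3] applied the self-consistent screening approximation and found no such line: his fixed point persists for all $N\ge2$ and $2\le D<4$. Resummed fixed-dimension series also give a fixed point at $N=2,3$, $D=3$ [4]. Most recent work favors a line that passes above these values. The six-loop $4-D$ expansion gives $N_c(3)=5.96(19)$ [5], and functional methods give $6.0(7)$ [6] and $6.06$ [7]. The conformal bootstrap gives $N_c(3)>3.78$ under gap assumptions [8].

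Much less is known at the other end of the line. Azaria, Delamotte and Jolicœur [9] found a fixed point of the nonlinear sigma model in $D=2+\epsilon$ for every $N>2$. It matches the large-$N$ solution, but its exponents have poles at $N=2$. Kawamura [10] suggested that topological defects limit its relevance. The value $N_c(2)=2$ has been assumed in resummations, through the form $N_c=2+(D-2)a(D)$ with a regular function $a$ [11]. To my knowledge, no expansion of the line about this end has been obtained.

In this Letter I derive such an expansion. The idea of combining a sigma model with vortices near $N=D=2$ is due to Cardy and Hamber [12], who treated the $O(N)$ model. The outcome here is different, because noncollinear magnets have a second stiffness whose one-loop and two-loop renormalizations compete. With $n=N-2$ small and positive, I find three regimes.

(a) The sigma-model fixed point exists only up to $\epsilon_1=(n^3/8)[1+O(n^2)]$. Its exponents are given by Eqs. (11), (12) and (14).

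(b) Beyond $\epsilon_1$ it is continued by a fixed point with nonzero vortex fugacity, which still has exactly one relevant direction.

(c) The latter annihilates with a multicritical point at

$$
\epsilon_c=\frac{n^2}{16}+\frac{5n^3}{128}+O(n^4),\qquad\text{that is,}\qquad N_c(D)=2+4\epsilon^{1/2}-5\epsilon+O(\epsilon^{3/2}).\tag{1}
$$

These are results of renormalized perturbation theory, and the remainders denote orders in an asymptotic expansion. Statement (a) uses only the loop expansion of the sigma model. Statements (b) and (c) also use one standard assumption, made explicit before Eq. (17): the XY model in $2+\epsilon$ dimensions obeys the equations of Nelson and Fisher [13].

The Ginzburg-Landau action is

$$
S=\int d^Dx\,\Big\{\tfrac12\sum_{a=1,2}(\nabla\vec\phi_a)^2+r(\vec\phi_1^{\,2}+\vec\phi_2^{\,2})+u(\vec\phi_1^{\,2}+\vec\phi_2^{\,2})^2+v\big[(\vec\phi_1\cdot\vec\phi_2)^2-\vec\phi_1^{\,2}\vec\phi_2^{\,2}\big]\Big\}.\tag{2}
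$$

For $0<v<4u$ and $r<0$ its minima are $\vec\phi_a\propto\vec e_a$, with $\vec e_1,\vec e_2$ orthonormal. I write $\vec e_1+i\vec e_2=e^{i\theta}(\vec f_1+i\vec f_2)$, where $\vec f_1,\vec f_2$ is a locally chosen frame of the oriented spin plane. Let $A_\mu=\vec f_1\cdot\partial_\mu\vec f_2$, and let $\Pi$ project on the $n$ directions transverse to the plane. The symmetric action with two derivatives is

$$
S=\frac1{4\pi}\int d^Dx\,\Big[\frac1t\sum_a(\Pi\,\partial_\mu\vec e_a)^2+\kappa\,(\partial_\mu\theta+A_\mu)^2\Big].\tag{3}
$$

The coupling $t$ measures the fluctuations of the plane, and $\kappa$ is the stiffness for rotations within it. The target space is a circle bundle over the Grassmannian of oriented planes. Its metric is $G=t^{-1}[g_B+x(d\theta+A)^2]$, with $x=\kappa t$.

In minimal subtraction, with $\ell$ the logarithm of the length scale, the metric flows according to [14]

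$$
\frac{dG_{IJ}}{d\ell}=\epsilon G_{IJ}-R_{IJ}-\tfrac12R_{IKLM}R_J{}^{KLM}-\dots\tag{4}
$$

The two-loop flow of (3) is known [9]. I rederive it in the variables needed here. Label an orthonormal frame of $g_B$ by $i=(a\alpha)$, $j=(b\beta)$, $k=(c\gamma)$, $l=(d\rho)$, where $a,b,c,d=1,2$ and Greek indices take $n$ values. The curvature of the base is

$$
R^B_{ijkl}=\delta_{ab}\delta_{cd}(\delta_{\alpha\gamma}\delta_{\beta\rho}-\delta_{\alpha\rho}\delta_{\beta\gamma})+\delta_{\alpha\beta}\delta_{\gamma\rho}(\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}),
$$

and $dA$ is the covariantly constant form $J_{ij}=\varepsilon_{ab}\delta_{\alpha\beta}$. Let the index $0$ denote the fibre. The formulas for a circle bundle [15] give the curvature of $tG$:

$$
R_{ijkl}=R^B_{ijkl}-\frac x4W_{ijkl},\qquad R_{i0j0}=\frac x4\delta_{ij},\qquad R_{ijk0}=0,\tag{5}
$$

where $W_{ijkl}=2J_{ij}J_{kl}+J_{ik}J_{jl}-J_{il}J_{jk}$. The full contractions are

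$$
R^B\!\cdot R^B=4n(3n-2),\qquad R^B\!\cdot W=12n^2,\qquad W\cdot W=12n(2n+1).
$$

The Ricci tensor has eigenvalue $n-x/2$ on the base and $nx/2$ on the fibre. Equation (4) then becomes

$$
\frac{d\ln t}{d\ell}=-\epsilon+P,\qquad \frac{d\ln\kappa}{d\ell}=\epsilon-Q,\tag{6}
$$

with

$$
\begin{aligned}
P&=t\Big(n-\frac x2\Big)+t^2\Big[3n-2-\frac32nx+\frac{3n+2}{8}x^2\Big]+O(t^3),\\
Q&=\frac{ntx}{2}+\frac{nt^2x^2}{8}+O(t^3).
\end{aligned}\tag{7}
$$

For $n=x=1$ one has $P=Q$, as the $O(4)$ symmetry of that case requires.

To control the limit $n\to0$, I need the structure of the higher orders. The $L$-loop term of (4) is a contraction of the curvature and its covariant derivatives. In an orthonormal frame these are polynomials in $R^B$ and $\sqrt x\,J$. Reflection of the fibre removes odd powers of $\sqrt x$, and each closed chain of transverse indices gives a factor $n$. The $L$-loop terms of $P$ and $Q$ are therefore $t^L$ times polynomials in $n$ and $x$.

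At $n=0$ the target is a circle. At $x=0$ it is locally the product of the base and a line. In both cases the fibre coordinate is a free field, so $Q$ is divisible by $nx$ at every order. At $x=0$, $P$ is the function of the Grassmannian alone. For real $p$-planes in $N$ dimensions its three-loop coefficient is [16]

$$
\tfrac32Np(N-p)-\tfrac54N^2+p(N-p)+\tfrac12N .
$$

For $p=2$ this equals $(7n^2+14n-16)/4$, which tends to $-4$ as $n\to0$. Let $O_k$ denote terms of total degree at least $k$ in $n,t,x$. Then

$$
P=t\Big[n-\frac x2-2t+3nt-4t^2+O_3\Big],\qquad Q=\frac{ntx}{2}\,\big[1+O_2\big].\tag{8}
$$

The two-loop term $-2t$ survives at $n=0$, so it is as large as the one-loop terms when $t\sim n$. All the fixed points found below have $t,x=O(n)$. Higher loops are thus suppressed by powers of $n$.

I first solve (6), which contains no vortices. A fixed point with $t,\kappa>0$ satisfies $P=Q=\epsilon$. Set $w=4/\kappa$, so that $t=wx/4$. For bounded $w$ the condition $P=Q$ reads

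$$
n-\frac{1+w}{2}x+\Big(\frac{3w}{4}-\frac12\Big)nx-\frac{w^2x^2}{4}+O_3=0.\tag{9}
$$

Its only small solution is

$$
x=\frac{2n}{1+w}\Big[1-n\,\frac{(1-w)(2+w)}{2(1+w)^2}+O(n^2)\Big].\tag{10}
$$

The remaining condition $\epsilon=Q$ gives

$$
\epsilon=\frac{n^3w}{2(1+w)^2}\Big[1-n\,\frac{(1-w)(2+w)}{(1+w)^2}+O(n^2)\Big].\tag{11}
$$

The fixed point of Ref. [9] is the branch on which $w\to0$ as $\epsilon\to0$. Near $w=1$ one has $d\ln\epsilon/dw\approx(1-w)/2+3n/4$. Hence $\epsilon$ increases on $0<w\le1$ and reaches its maximum at $w=1+3n/2+O(n^2)$. Both this maximum and the value at $w=1$ are $(n^3/8)[1+O(n^2)]$.

Large $w$ gives nothing more. For small $\kappa$, Eq. (8) yields $t\approx2n/(4+\kappa)$ and $\epsilon\approx2n^3\kappa/(4+\kappa)^2$. This establishes the bound in (a).

At one loop, the scaling dimension of a function on the target is half its eigenvalue of $-\nabla_G^2$. This eigenvalue is $nt+1/\kappa$ for $\vec e_a$ and $2nt$ for the chirality $\vec e_1\wedge\vec e_2$. Higher loops are polynomial in $x$ and vanish at $n=0$, so they add $O(nt^2)$. Thus

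$$
\eta=\frac1\kappa+nt-\epsilon+O(nt^2)=\frac w4\,\big[1+O(n^2)\big].\tag{12}
$$

To find $\nu$, I linearize (6) in $(\ln t,\ln\kappa)$. Using $P=Q=\epsilon$, and up to relative corrections $O(n^2)$, the stability matrix is

$$
\begin{pmatrix}-nt\,(1-x+4t^2/n)&-xt/2\\ -2\epsilon&-\epsilon\end{pmatrix}.\tag{13}
$$

One eigenvalue is close to $-nt$. Writing the other as $\epsilon f$, the characteristic equation is

$$
(1+f)\big(1-x+4t^2/n+xf/2\big)=x/n .
$$

Inserting (10) gives

$$
\frac1\nu=\epsilon\Big[\frac{1-w}{1+w}+n\,\frac{w(7-w)}{(1+w)^3}+O(n^2)\Big],\tag{14}
$$

which is positive for $0<w\le1$.

Equations (11), (12) and (14) sum the leading and subleading poles at $N=2$ in every order of the $2+\epsilon$ expansion. At leading order, with $s=8\epsilon/n^3$, they read

$$
\eta=\frac14\,\frac{1-\sqrt{1-s}}{1+\sqrt{1-s}},\qquad \frac1\nu=\epsilon\sqrt{1-s}.\tag{15}
$$

They can be checked against the known results at fixed $N$ [9,10], which in terms of $n$ are

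$$
\eta=\frac{3n^2+2n+1}{2n^3}\,\epsilon+O(\epsilon^2),\qquad
\frac1\nu=\epsilon+\frac{6n^3+9n^2-4n-8}{2n^3(2n+1)}\,\epsilon^2+O(\epsilon^3).
$$

For small $w$, Eq. (11) gives $w\approx2\epsilon(1+2n)/n^3$. Equations (12) and (14) then give $\eta\approx(1+2n)\epsilon/2n^3$ and $1/\nu\approx\epsilon+(-4+6n)\epsilon^2/n^3$. All four pole coefficients agree.

The end of this branch lies close to $\kappa=4$, which is the Kosterlitz-Thouless value of the stiffness. I therefore restore the vortices of $\theta$. In $D=2$ this can be done for any $N$. Since (3) is quadratic in $\theta$, integrating over $\theta$ gives a Coulomb interaction for the charge density $\rho_v+F/2\pi$. Here $\rho_v$ is the vortex density and $F=\partial_1A_2-\partial_2A_1$. Summing over unit vortices with fugacity $y$ replaces the second term of (3) by

$$
\int d^2x\,\Big[\frac{(\partial_\mu\chi)^2}{4\pi\kappa}+\frac{i}{2\pi}\chi F-y\,(e^{i\chi}+e^{-i\chi})\Big].\tag{16}
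$$

At $n=0$ this is the sine-Gordon theory, whose expansion in $y$ and $\kappa-4$ is standard [17]. For $n\neq0$, expand about a fixed plane in Goldstone fields of size $\sqrt t$. Then $F$ is a total derivative and is at least bilinear in these fields, so each vertex $\chi F$ costs a factor $t$. This has three consequences.

First, a constant shift of $\chi$ only rotates the phases of the two vortex terms. The surface $y=0$ is therefore invariant, and $y$ enters the flow of $t$ and $\kappa$ only through $y^2$. This holds to all orders in $t$. It is broken only by instantons of the plane, whose weight is $e^{-\mathrm{const}/t}$.

Second, a diagram that renormalizes $t$ and contains vortices needs at least two vertices $\chi F$, because $\langle\chi\rangle=0$. The vortex correction to $P$ is thus $O(t^2y^2)$.

Third, the plane renormalizes the sine-Gordon couplings through diagrams with no external Goldstone legs. These need at least two vertices $\chi F$, because $\langle F\rangle=0$, and they contain a closed loop of transverse indices. They are thus $O(nt^2)$.

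The assumption announced above enters at this point. Following Nelson and Fisher [13], I continue the vortex equations to $D=2+\epsilon$ by giving the stiffness its canonical dimension $\epsilon$ and allowing $O(\epsilon)$ changes in the other coefficients. For $\kappa$ near 4 this gives

$$
\begin{aligned}
\frac{d\ln t}{d\ell}&=-\epsilon+P+O(t^2Y),\\
\frac{d\ln\kappa}{d\ell}&=\epsilon-Q-Y,\\
\frac{d\ln Y}{d\ell}&=4-\kappa+O(\epsilon,\,Y,\,nt^2).
\end{aligned}\tag{17}
$$

The variable $Y\ge0$ is proportional to $y^2$, and the second line fixes its normalization.

On the sigma-model branch, vortices are irrelevant for $\kappa>4$ and become marginal at $w=1+O(n^3)$. This happens just before the maximum of (11), which lies at $w\approx1+3n/2$. From now on $\epsilon_1$ denotes this point of marginality. For $\epsilon<\epsilon_1$ the fixed point has exactly one relevant direction.

Now consider fixed points with $t>0$ and $Y>0$. The second line of (17) gives $Y<\epsilon$, and the third gives $\kappa=4+O(\epsilon,nt^2)$. Setting $x=4t$ in (8), the first two lines become, for $\epsilon=O(n^2)$,

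$$
\epsilon=nt-4t^2+3nt^2-4t^3+O(n^2t^2),\qquad Y=\epsilon-2nt^2\,[1+O(n^2)].\tag{18}
$$

At leading order there are two solutions,

$$
t_\pm=\frac{n\pm\sqrt{n^2-16\epsilon}}{8}.\tag{19}
$$

Equation (18) also gives $Y/t=n-(4-n)t-4t^2+O(n^3)$. Hence $Y$ is positive for $t<t_1$, where $t_1=(n/4)[1+O(n^2)]$. At $t=t_1$ one has $Y=0$ and $\epsilon=2nt_1^2\,[1+O(n^2)]=\epsilon_1$. The solution $t_+$ thus enters the physical region $Y>0$ at the point where the sigma-model fixed point becomes unstable to vortices.

As $\epsilon$ increases further, $t_+$ decreases and meets $t_-$ at the maximum of the first expression in (18). This maximum lies at $t=n/8+O(n^2)$, and its value is

$$
\frac{n^2}{8}-\frac{n^2}{16}+\frac{3n^3}{64}-\frac{n^3}{128}+O(n^4)=\frac{n^2}{16}+\frac{5n^3}{128}+O(n^4).
$$

This is the first formula in (1), and inverting it gives the second. For $\epsilon>\epsilon_c$ both solutions are complex.

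It remains to count the relevant directions. In the variables $(\ln t,\ln\kappa,\ln Y)$ the stability matrix is, up to relative corrections $O(n^2)$,

$$
M=\begin{pmatrix}-\omega&-2t^2&O(t^2Y)\\ -2Q&-Q&-Y\\ O(nt^2)&-4&O(Y)\end{pmatrix},\tag{20}
$$

where $Q\approx2nt^2$ and

$$
\omega=-\frac{\partial P}{\partial\ln t}\Big|_\kappa\approx\pm\, t_\pm\sqrt{n^2-16\epsilon}.
$$

Its determinant is $4Y[\omega+O(n^2\omega)+O(nt^4)]$. It is positive on the upper branch, negative on the lower one, and vanishes where they merge.

For $Y\ge n^3$ the characteristic polynomial is

$$
\lambda^3+O(n^2)\lambda^2-4Y[1+O(n^2)]\lambda-\det M .
$$

Its roots are $\pm2\sqrt Y$ and $-\omega$ at leading order. So $t_+$ has one relevant direction and $t_-$ has two.

On the rest of the upper branch, where $0<Y<n^3$, one has $\omega\approx n^2/4$, so the trace of $M$ is negative. A real $3\times3$ matrix with positive determinant and negative trace has exactly one eigenvalue with positive real part. This completes the derivation of (b) and (c).

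For $\epsilon$ of order $n^2$, the leading exponents of the chiral fixed point are

$$
\eta=\frac14,\qquad \frac1\nu=2\sqrt\epsilon,\qquad \omega=t_+\sqrt{n^2-16\epsilon},\qquad \Delta_{\rm chir}=nt_+ .\tag{21}
$$

The first two coincide with those of the XY model. The correction exponent $\omega$ and the dimension $\Delta_{\rm chir}$ of the chirality distinguish the two classes. On the critical line, $\omega=0$ and $\Delta_{\rm chir}=2\epsilon$.

On the disordered side $\kappa$ flows to zero, and $t$ tends to the larger root of $\epsilon=nt-2t^2$. Both orders are then lost. The chirality keeps algebraic correlations there, a feature of noninteger $N$ close to 2.

The flow below the line can also be followed. On the critical surface, $\kappa$ and $Y$ relax at a rate of order $n$, much faster than $t$. At leading order,

$$
\frac{d\ln t}{d\ell}=-(\epsilon-\epsilon_c)-4\Big(t-\frac n8\Big)^2.\tag{22}
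$$

Just below $N_c$, a trajectory spends a time $\Delta\ell\approx4\pi/(n\sqrt{\epsilon-\epsilon_c})$ near $t=n/8$. This produces approximate scaling over a wide range of lengths, as discussed by Zumbach [18]. Afterwards $t$ decays to zero as $e^{-\epsilon\ell}$. The integral $\int nt\,d\ell$ converges, so the chirality stays ordered at the point where spin order is lost. At weak coupling, the loss of the chiral fixed point therefore splits the transition, and the spin transition is of XY type.

The leading term of (1) depends little on the details of (17). If the XY fixed point had any finite limiting stiffness $\kappa_*$ as $D\to2$, Eq. (8) would give $\epsilon_c\approx n^2/(8+2\kappa_*)$. The square-root law would remain, and only its coefficient uses $\kappa_*=4$. If $\kappa_*-4$ were of order $\epsilon\ln\epsilon$ instead of $\epsilon$, only the remainders in (1) would acquire a logarithm. The exact way in which the two branches join at $\epsilon_1$ is more sensitive to the continuation, as it is in the $O(N)$ model [19].

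In summary, I have followed the chiral fixed point from the sigma-model regime to the line where it disappears, using an expansion with a small parameter. It is absent for $2\le N<N_c(D)$, whereas the self-consistent approximation [3] finds it throughout this region. The line does end at $N=D=2$, but with infinite slope, so the function $a(D)$ used in resummations [11] must diverge as $4/\sqrt{D-2}$.

The calculation does not settle the case $D=3$. The leading term of (1) gives $N_c(3)=6$, but the next term is as large, and the agreement with Refs. [5–7] may be accidental. I have not shown that this line joins smoothly to the one that starts at $D=4$, nor excluded unrelated fixed points at strong coupling. Finally, as in Refs. [3,9], the fixed point in $2+\epsilon$ dimensions is identified with that of the action (2) through their agreement at large $N$. The corresponding identification at finite $N$ has recently been questioned for the $O(N)$ model [20].
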